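# Sharp thresholds for normally hyperbolic invariant curves of the slowly driven logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the period two cycle of the logistic map survives a slow sinusoidal drive as a pair of attracting normally hyperbolic curves. A negative averaged Lyapunov exponent is not enough: there is a second threshold, which we find in closed form. Beyond a further explicit threshold no attracting curve exists, and the only attractor is a two-dimensional band. Between the two we find analytic attracting curves which fill a region as the drive slows down. The proofs rest on an asymptotic formula for an exponentially small splitting and need no computer. For all sufficiently slow drives, this gives a negative answer to a question of Capiński and Simó.

## 1. Introduction

In this paper we study the attractors of the driven logistic map
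$$T(\theta,x)=(\theta+\alpha,\,1-ax^2),\qquad a=a_0+\varepsilon\sin 2\pi\theta,$$
for small $\alpha>0$, when $a$ stays in $(1,2)$. For frozen $a$ there is a cycle of period two with multiplier $4(1-a)$. It changes stability at $a=5/4$, so classical persistence theory does not apply when the drive crosses this value. Put
$$\chi=\log\big(4(a-1)\big),\qquad \Lambda=\int_0^1\chi\,d\theta .$$
Capiński and Simó [6], following [5], considered $a_0=1.31$, $\varepsilon=0.3$. For one small frequency they gave a computer assisted proof that the cycle persists as a pair of invariant curves, although double precision simulations show chaos. They explained the persistence by the inequality $\Lambda<0$. For $a_0=1.495$, $\varepsilon=0.494999$, where $\Lambda$ is again negative, they left open whether enough digits would reveal two such curves.

We show that the sign of $\Lambda$ does not decide the matter. Assume $\Lambda<0$ and let
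$$\Sigma=\frac12\Big(\log 2\varepsilon+\int_0^1\max(\chi,0)\,d\theta\Big).$$
If $\Sigma>0$, let $\theta_b>1/4$ be the first solution of $\int_{1/4}^{\theta_b}\chi\,d\theta=-\frac12\log2\varepsilon$. Let $a_*=1.5436\ldots$ be the real root of $a^3-2a^2+2a-2$. For all sufficiently small $\alpha$ we prove the following.

1. If $\Sigma<0$, there is a pair of analytic, attracting, normally hyperbolic curves within $O(\alpha)$ of the cycle (Theorem 11).
2. If $\Sigma>0$, there are no invariant curves near the cycle. Apart from an exponentially small set of phases, orbits leave the cycle at $\theta_b$ (Theorem 9).
3. If $\Sigma>0$ and $a(\theta_b)>a_*$, the only attractor is the whole band $\{1-a(\theta-\alpha)\le x\le1\}$. There is no attracting curve of any period (Theorem 14).
4. If $\Sigma>0$ and $a(\theta_b)<a_*$, there is a smaller attractor. Under one more explicit inequality, there is an attracting pair of analytic curves which oscillate with amplitude of order one and wavelength of order $\alpha$ (Theorem 12).

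The first example of [6] falls under case 1 and the second under case 3.

Our approach belongs to the theory of delayed loss of stability, developed by Neishtadt [12] and extended to maps and periodic orbits in [2, 14]. For differential equations the largest possible delay, the buffer point, is governed by complex turning points; see [7] and the recent sharp estimates in [13]. For difference equations, Fruchard and Schäfke [8, 9] constructed slow solutions on large complex domains and bounded their differences from above. This bounds the delay from below. Formal asymptotics for the swept logistic map are given in [1]. The new analytic ingredient here is a matching *lower* bound for the splitting of two slow curves. We get it by complex matching, as in the splitting of separatrices [10], together with a count of zeros. A topological argument then turns this local formula into a statement about all attractors.

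Smooth curves that look like strange attractors, as in case 4, were studied numerically in [11]. A true strange nonchaotic attractor, for a specially designed drive, was constructed in [4]; see also [3].

Section 2 fixes the notation. Section 3 constructs the slow curves and computes their splitting. Section 4 proves the four statements above, and Section 5 applies them to the examples of [6].

## 2. Setup

We regard $T$ as a map of the annulus $\mathcal A=(\mathbb R/\mathbb Z)\times[-1,1]$. Throughout we assume
$$1<a_0-\varepsilon<a_0+\varepsilon<2,\qquad \Lambda<0 .$$
We use the angle $t=\theta-3/4$, lifted to $\mathbb R$ when convenient, so that $a(t)=a_0-\varepsilon\cos2\pi t$. We put $h=2\alpha$ and write
$$S=T^2,\qquad S(t,x)=(t+h,\,G_h(t,x)).$$

Let $f_a(x)=1-ax^2$ and $g_a=f_a\circ f_a$. Then $G_0(t,\cdot)=g_{a(t)}$ and
$$g_a(x)-x=-(ax^2+x-1)(a^2x^2-ax+1-a).\tag{1}$$
The positive fixed point $q$ of $f_a$, the lower point $p$ of the cycle and its multiplier $\mu$ are
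$$q=\frac{\sqrt{1+4a}-1}{2a},\qquad p=\frac{1-s}{2a},\qquad s=\sqrt{4a-3},\qquad \mu=4(1-a)=1-s^2 .$$
We have $p<0<q<f_a(p)$. Through $a(t)$ all of these are functions of $t$.

**Lemma 1.** *Let $1<a<2$.*

*(a) The map $g_a$ is even and increasing on $[0,q]$, with $g_a(0)=1-a$ and $g_a(x)<x$ on $[0,q)$. Moreover $a-1<q$ if and only if $a<a_*$.*

*(b) If $a<5/4$, then $g_a^n\to p$ uniformly on compact subsets of $(-q,q)$.*

*(c) If $a>a_*$, then $p$ is the only point whose $g_a$-orbit stays in $[-q,0]$.*

*Proof.* Part (a) follows from (1) and a direct computation. For the rest we use two facts about negative Schwarzian derivative [15]. A bounded immediate basin of an attracting cycle contains a critical point. On an interval without critical points, the modulus of the derivative has no interior local minimum.

(b) The component $(-b,b)$ of the immediate basin that contains $0$ does not contain $q$, so it is the component of $p$. Its boundary is invariant under $g_a$, so $b$ or $-b$ is fixed. By (1), $b=q$.

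(c) Here $g_a$ decreases on $[-q,0]$ from $q$ to a value below $-q$. So all the points in question lie in an interval inside $(-q,0)$ which $g_a^2$ maps increasingly and diffeomorphically onto $[-q,0]$. At the two extreme fixed points of this branch the derivative is at least $1$. If they were distinct, it would exceed $1$ between them, which is impossible. Hence $p$ is the only fixed point, and every other point leaves. ∎

Since $q$ is uniformly repelling, the graph transform for the local inverse gives, for small $\alpha$, a repelling $T$-invariant curve $x=R(t)=q(t)+O(\alpha)$.

Define $0<y_0<y_*$ by
$$\varepsilon\cosh2\pi y_0=a_0-1,\qquad \varepsilon\cosh 2\pi y_*=a_0-\tfrac34 .$$
A standard integral gives $\Lambda=\log2\varepsilon+2\pi y_0$, so $2\varepsilon<1$. The key function is
$$B(t)=-\pi y_0+\int_0^t\chi=\frac12\log2\varepsilon+\int_{1/2}^t\chi .$$
There is $t_1\in(0,\frac12]$ such that $\chi<0$ on $(-t_1,t_1)$ and $\chi>0$ on $(t_1,1-t_1)$. We have
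$$B(0)<0,\qquad B(\tfrac12)<0,\qquad B(1-t_1)=\Sigma,\qquad B(-t_1)=\Sigma-\Lambda .$$
If $\Sigma>0$, then $B$ has a unique zero $t_b$ in $(\frac12,1-t_1)$. It corresponds to $\theta_b$.

**Definition 2.** A *trapping region* is a nonempty relatively open set $U\subset\mathcal A$ with $T(\overline U)\subset U$. Its *attractor* is $\bigcap_nT^n(\overline U)$. A *normally hyperbolic attracting pair* consists of an $S$-invariant graph of a real analytic 1-periodic function $\gamma$, along which some iterate of $S$ contracts the fibres, and of its image under $T$.

The band $\mathcal C=T(\mathcal A)=\{1-a(t-\alpha)\le x\le1\}$ satisfies $T(\mathcal C)=\mathcal C$. It is the largest attractor.

## 3. Complex approach to slow curves

We fix a small $\delta>0$, with $4\delta<\min(t_1,\,y_*-y_0)$. A large constant $K$ will be chosen in Lemma 5, and $h$ is always small compared with $\delta$ and $1/K$. The letters $C,c$ denote positive constants independent of $h$ and, until it is chosen, of $K$.

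### 3.1. The domain and its paths

Write $z=t+iy$. Since $\operatorname{Im}\mu=-4\varepsilon\sin2\pi t\,\sinh2\pi y$, the function $\mu$ takes values in $[0,\infty)$ only on the lines $t\in\mathbb Z$. On $t=0$ it increases with $|y|$. It vanishes at $\pm iy_0$ and equals $1$ at the *turning points* $\pm z_*$, where $z_*=iy_*$. Also $|\mu|^2$ is a decreasing function of $\cos 2\pi t$, so $|\mu|>1$ for $|y|>y_*$. The principal root $s=\sqrt{1-\mu}$ is analytic and 1-periodic off the half-lines $t\in\mathbb Z$, $|y|\ge y_*$.

On the strip $0<t<1$ let $\ell$ be the principal logarithm of $-\mu$. Then $|\operatorname{Im}\ell|<\pi$, $\ell(\bar z)=\overline{\ell(z)}$ and $\ell(1-z)=\ell(z)$. Near $z_*$,
$$\ell(z)=i\pi-i\kappa(z-z_*)+O(|z-z_*|^2),\qquad \kappa=8\pi\varepsilon\sinh2\pi y_* .\tag{2}$$
Let $\Phi$ be the primitive of $\ell$ that equals $B$ on $(0,1)$, and put $E_\pm=\operatorname{Re}\Phi\pm\pi y$. On the imaginary axis the boundary value of $\operatorname{Im}\ell$ is $0$ for $0<y<y_0$ and $\pi$ for $y_0<y<y_*$. Hence $E_+(z_*)=0$, and (2) gives
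$$E_+(z)=O(|z-z_*|^2).\tag{3}$$

Choose $\sigma\in(0,1)$ such that $\sigma\operatorname{Re}\ell\le\pi|y|/2$ for $|y|\ge y_*+1$. Define
$$\varphi(y)=\begin{cases}\min\{\delta,\ K\sqrt h+\big||y|-y_*\big|\},&|y|\le y_*+1,\\[2pt] \delta+\sigma\log\dfrac{|y|}{y_*+1},&y_*+1\le|y|\le y_\infty,\end{cases}$$
where $y_\infty$ is determined by $\varphi(y_\infty)=\frac12$. Let
$$\Omega_0=\{|y|\le y_\infty,\ \varphi(y)\le t\le1-\varphi(y)\},\qquad \rho=\min(t,1-t).$$
Thus $\Omega_0$ is a fixed compact set with tips $z^\pm=\frac12\pm iy_\infty$, together with four small triangles pointing at $\pm z_*$ and $1\pm z_*$.

For $z\in\Omega_0$ let $\Gamma_z$ be the path that goes from $z$ up to $z^+$ and from $z$ down to $z^-$, vertically whenever possible and along $\partial\Omega_0$ otherwise. It is a graph over the $y$-axis with $|dt/dy|\le1$. On it $\rho$ is smallest at $z$.

**Lemma 3.** *On the upper part of $\Gamma_z$ we have $dE_+/dy\ge c\rho$. On the lower part, $dE_-/dy\le-c\rho$.*

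*Proof.* By conjugation it suffices to treat the upper part, where
$$\frac{dE_+}{dy}=\pi-\operatorname{Im}\ell+\frac{dt}{dy}\operatorname{Re}\ell .$$
In the triangles at $z_*$ and $1-z_*$, formula (2) gives $\pi-\operatorname{Im}\ell=\kappa\rho+O(\rho^2)$. On their upper edges it also gives $\frac{dt}{dy}\operatorname{Re}\ell\ge-O(\rho^2)$. In the other two triangles the whole expression is $2\pi+O(\delta)$. These error terms are uniform in $\delta$, so the claim holds in the triangles when $\delta$ is small.

Outside the triangles $\pi-\operatorname{Im}\ell\ge c$ by compactness, which covers the vertical pieces. On the left logarithmic arc the last term is positive. On the right one $\operatorname{Im}\ell\le0$, and the last term is at least $-\pi/2$. ∎

### 3.2. Construction of the slow curves

Let $\Omega=\{|y|<y_\infty,\ \varphi(y)-h<t<1-\varphi(y)+h\}$ and $\|u\|_k=\sup\rho^k|u|$. Put $H=e^{\Phi/h}$ and
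$$m(z)=-H(z+h)/H(z)=\mu(z)\,(1+O(h)).$$
The next lemma uses a summation operator of the kind introduced in [8], with an average over the endpoints of the path. We prove it because we need bounds up to distance $K\sqrt h$ from the turning points.

**Lemma 4.** *There is a linear map $\mathcal L$ which assigns to each bounded analytic function $\psi$ on $\Omega$ an analytic function $u$ on $\Omega\cup(\Omega+h)$ with*
$$u(z+h)=m(z)u(z)+\psi(z),\qquad \|u\|_{3/2}\le C\|\psi\|_{1/2}.\tag{4}$$
*If $\psi$ is real on the real axis, so is $u$.*

*Proof.* For $\lambda\in(0,h)$ set
$$u_\lambda(z)=\frac{H(z)}{2ih}\int_{\Gamma+\lambda}\frac{\psi(\zeta)\,d\zeta}{H(\zeta+h)\sin(\pi(z-\zeta)/h)} .$$
Here $\Gamma$ is any Lipschitz graph from $z^-$ to $z^+$ in $\Omega_0$ such that $\Gamma+\lambda$ passes between $z-h$ and $z$. This defines an analytic function on $\Omega_0+\lambda+(0,h)$, $|y|<y_\infty$, independent of $\Gamma$.

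The contours for $z$ and $z+h$ enclose only the pole $\zeta=z$, so the residue theorem gives the equation in (4). The horizontal sections of the domain are longer than $h$. Hence this equation extends $u_\lambda$ analytically to $\Omega\cup(\Omega+h)$, in at most two steps.

Given $z$, let $z'$ be the nearest point of $\Omega_0$ at the same height. Let $\lambda'\in[0,h)$ be the residue of $z-z'-\lambda$ modulo $h$, and suppose $\lambda'\neq0$. We estimate $u_\lambda$ at $z'+\lambda+\lambda'$, using $\Gamma=\Gamma_{z'}$. Write $r=|\operatorname{Im}(\zeta-z)|$ and $\rho=\rho(z')$.

By Lemma 3 the quotient of the two values of $H$ is at most $Ce^{(\pi-c\rho)r/h}$. The sine has modulus at least $ce^{\pi r/h}$ for $r\ge h$, and at least $c\,(r/h+\sin(\pi\lambda'/h))$ for $r\le h$. Finally $|\psi(\zeta)|\le C\|\psi\|_{1/2}\,\rho^{-1/2}$. Integrating, and returning to $z$ by the equation, we get
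$$|u_\lambda(z)|\le C\|\psi\|_{1/2}\,\rho^{-3/2}\big(1+|\log\sin(\pi\lambda'/h)|\big).$$
The logarithm has bounded mean in $\lambda$. So $u=h^{-1}\int_0^hu_\lambda\,d\lambda$ satisfies (4). The construction commutes with conjugation. ∎

We pass to the variable $v=1-2a(z)x$, in which the cycle is $v=\pm s$. By (1), a graph is invariant under $S$ when
$$v(z+h)=v+\tfrac18(v^2-s^2)(v^2-s^2-4v)+hV(z,v,h),\qquad v=v(z).\tag{5}$$
Here $V$ is a polynomial in $v$ whose coefficients are analytic and bounded on compact sets where $a\ne0$. Put
$$d=d(y)=\min(\delta,\,y_*-|y|),\qquad \Delta=\{|y|<y_*-K'\sqrt h,\ |t|<4d(y)\}.$$

**Lemma 5.** *There are constants $K\le K'$ such that, for small $h$, equation (5) has analytic solutions $v_+$ on $\Omega$ and $v_-$ on $(\Omega-1)\cup\Delta$. They are real on the real axis, $v_-(z)=v_+(z+1)$ on $\Omega-1$, and*
$$|v_+-s|\le Ch\rho^{-3/2}\ \text{ on }\Omega,\qquad |v_--s|\le Chd^{-3/2}\ \text{ on }\Delta .$$

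*Proof.* For $u=v-s$ the equation reads $u(z+h)=\mu u+Q(z,u)$, where
$$Q=s(z)-s(z+h)+hV+\tfrac12s(s-3)u^2+\tfrac12(s-1)u^3+\tfrac18u^4 .$$
On $\Omega$ we have $|s|\asymp\rho^{1/2}$ and $|s'|\le C\rho^{-1/2}$. Also $a$ stays away from $0$, because $a=0$ means $\mu=4$. If $|u|\le C_1h\rho^{-3/2}$ and $K$ is large compared with $C_1\ge1$, then
$$|Q(z,0)|\le Ch\rho^{-1/2},\qquad |\partial_uQ|\le CC_1h/\rho\le CC_1K^{-2}\rho .\tag{6}$$
Choose first $C_1$ and then $K$ large. By Lemma 4, the map $u\mapsto\mathcal L\big((\mu-m)u+Q(\cdot,u)\big)$ is then a contraction of the ball $\|u\|_{3/2}\le C_1h$. Its fixed point gives $v_+$.

Since $\varphi\le2d$ at the heights of $\Delta$, the function $v_+(z+1)$ is defined on the part $-4d<t<-2d$ of $\Delta$. We continue it to the right by (5).

For $|y|<y_*$ we have $1-|\mu(iy)|^2\ge c(y_*-|y|)$. Also $|\mu(t+iy)|^2-|\mu(iy)|^2=O(t^2)$. So $|\mu|\le1-cd$ on $\Delta$ if $\delta$ is small. On $\Delta$ the estimates (6) hold with $d$ and $K'$ in place of $\rho$ and $K$. Therefore $|u(z)|\le C_2hd^{-3/2}$ implies
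$$|u(z+h)|\le(1-cd+CC_2h/d)\,C_2hd^{-3/2}+Chd^{-1/2}\le C_2hd^{-3/2},$$
provided $C_2$ and then $K'$ are large. ∎

### 3.3. Splitting of the slow curves

Both solutions are defined on $\Delta'=\Delta\cap\{t>2d\}$. There we put $D=v_--v_+$. Let
$$\tau_0=2K'(3-i),\qquad z_0=z_*+\sqrt h\,\tau_0\in\Delta' .$$

**Lemma 6.** *As $h\to0$ we have $|D(z_0)|\asymp h^{1/4}$, and $D(z)/D(z_0)\to1$ uniformly on the segment $[z_0,z_0+h]$.*

*Proof.* Consider the functions $h^{-1/4}v_\pm(z_*+\sqrt h\,\tau)$. For the plus sign take $\tau$ in the sector $\operatorname{Re}\tau>K+|\operatorname{Im}\tau|$. For the minus sign take the union of the opposite sector with the set $\{\operatorname{Im}\tau<-K',\ |\operatorname{Re}\tau|<4|\operatorname{Im}\tau|\}$. Both domains are connected and contain $\tau_0$.

By Lemma 5 and Montel's theorem, every sequence $h\to0$ has a subsequence along which these functions converge locally uniformly, to limits $\xi_\pm$. We have $h^{-1/2}s^2\to i\kappa\tau$, so $|\xi_\pm|\sim|\kappa\tau|^{1/2}$ at infinity in the two sectors. Dividing (5) by $h^{3/4}$ and passing to the limit gives
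$$2\xi'=\xi\,(i\kappa\tau-\xi^2).$$
A nonzero solution of this equation has no zeros. So $w_\pm=\xi_\pm^{-2}$ is analytic, and it solves $w'=1-i\kappa\tau w$. Along the ray $\pm(2K+re^{i\pi/4})$, $r\to\infty$, both $w_\pm$ and $e^{i\kappa\tau^2/2}$ tend to zero. Hence
$$w_\pm(\tau)=e^{-i\kappa\tau^2/2}\int_{\pm\infty e^{i\pi/4}}^\tau e^{i\kappa\zeta^2/2}\,d\zeta,\qquad w_--w_+=e^{i\pi/4}\sqrt{2\pi/\kappa}\;e^{-i\kappa\tau^2/2}\ne0 .$$
Thus $\xi_-(\tau_0)\neq\xi_+(\tau_0)$ for every subsequential limit. This gives both claims. ∎

We return to the variable $x$ and define the *slow curves*
$$X=\frac{1-v_-}{2a}\ \text{ on }[-1+\delta,4\delta),\qquad Y=\frac{1-v_+}{2a}\ \text{ on }[\delta,1-\delta].$$
Both equal $p+O(h)$, and both graphs are invariant under $S$ as far as they are defined. The curve $X$ is the continuation of $Y(\cdot+1)$ through the stable part of the drive.

**Theorem 7.** *For small $h$ there is $t_h\in\mathbb R$ such that, for $|t-3\delta|\le\delta/2$,*
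$$X(t)-Y(t)=\sin\frac{\pi(t-t_h)}h\,\exp\Big(\frac{B(t)}h+O(|\log h|)\Big).$$

*Proof.* Subtracting the two equations and using (6), we get $D(z+h)=M(z)D(z)$ with $M=\mu+O(h/d)$. On $\Delta'$ the function $\mu$ stays away from zero. So $M=-\exp(\ell+\omega)$, where $\omega$ is analytic, real on the real axis, and $|\omega|\le Ch/d$.

We first count the zeros of $D$. Let $\Gamma$ be the path $t=3d(y)$ from $\bar z_0$ to $z_0$, moved slightly if it meets a zero. Consider the region between $\Gamma$ and $\Gamma+h$, and write $A=\operatorname{Im}(\ell+\omega)$.

By Lemma 6, $\arg D$ varies by $o(1)$ along $[z_0,z_0+h]$. This variation is congruent to $\arg M(z_0)$, and $A(z_0)\to\pi$, so it equals $A(z_0)-\pi$. By symmetry the variation along $[\bar z_0,\bar z_0+h]$ is $A(\bar z_0)+\pi$. The variations along $\Gamma+h$ and $\Gamma$ differ by $A(z_0)-A(\bar z_0)$. The total around the boundary is
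$$\big(A(\bar z_0)+\pi\big)+\big(A(z_0)-A(\bar z_0)\big)-\big(A(z_0)-\pi\big)=2\pi .$$
So $D$ has exactly one zero modulo $h$ in $\Delta'\cap\{|y|\le\operatorname{Im}z_0\}$, and it is simple. It is real, since $M<0$ on the real axis. Call it $t_h$.

After replacing $t_h$ by $t_h+h$ if necessary, we can write
$$D(z)=-\sin\frac{\pi(z-t_h)}h\;e^{P(z)},$$
with $P$ analytic and real on the real axis. Then $P(z+h)-P(z)=\ell+\omega$. So the mean $\bar P(z)=h^{-1}\int_z^{z+h}P$ satisfies $h\bar P'=\ell+\omega$. By Lemma 6 and (3),
$$\operatorname{Re}\bar P(z_0)=-\frac{\pi\operatorname{Im}z_0}h+O(|\log h|)=\frac{\operatorname{Re}\Phi(z_0)}h+O(|\log h|).$$
Since $\int_\Gamma|\omega|\,|dz|=O(h|\log h|)$, integration down $\Gamma$ and along the real axis gives $\bar P(t)=B(t)/h+O(|\log h|)$.

It remains to compare $P$ with its mean. On the disc $|z-3\delta|\le0.9\,\delta$ we have $\operatorname{Re}P\le C$. This follows from $|D|\le1$, using the maximum principle near the zeros of the sine. Also $P=O(1/h)$ at some point of $[3\delta,3\delta+h]$. The Borel–Carathéodory inequality and Cauchy's estimate give $|P'|\le C/h$ on $|z-3\delta|\le2\delta/3$. Hence $P=\bar P+O(1)$. Finally, $X-Y=-D/(2a)$. ∎

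## 4. Invariant curves and attractors

### 4.1. Following the cycle

From now on an *orbit* is an orbit of $S$. We write it as $x(t)$, where the *time* $t$ runs through a progression of step $h$. The *$r$-tube* is the set $|x-p(t)|\le r$, with $r$ small and $h\ll r$.

In the tube $\partial_xG_h=\mu(t)(1+O(r))$. Suppose two orbits with the same times stay in the tube on $[t',t'')$, where $t''-t'\le2$. Then their difference changes sign at each step, and
$$|x(t'')-\tilde x(t'')|=|x(t')-\tilde x(t')|\,\exp\frac{B(t'')-B(t')+O(r)}h .\tag{7}$$
The same factor gives the derivative along one such orbit.

**Lemma 8.** *Let $W\subset(-t_1,0)$ be a compact interval and let $t''\in[\frac12,1-\delta]$. Assume that*
$$\max_{[0,t'']}B<\min\big(0,\ \min_WB\big).$$
*Then for small $r$, and $h$ small depending on $r$, every orbit that is in the $r$-tube at a time $t'\in W$ stays in the $2r$-tube until $t''$. It is exponentially close to $X$ on $[0,3\delta]$ and to $Y$ on $[3\delta,t'']$.*

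*Proof.* Over $[\min W,4\delta]$ the map contracts the fibres of the $2r$-tube uniformly. So $|x-X|$ decreases, and it is exponentially small from time $0$ on. By (7) and Theorem 7, at the first time $t\ge3\delta$,
$$|x(t)-Y(t)|\le\exp\frac{B(t)+\max(0,-B(t'))+O(r)}h .$$
By (7) this bound persists while the orbit stays in the tube. By assumption its exponent is negative up to $t''$, so the orbit does stay there. ∎

**Theorem 9.** *Assume $\Sigma>0$, and let $\eta>0$ be small. There are $r,c>0$ such that the following holds for small $\alpha$.*

*(a) An orbit which stays in the $r$-tube on $[-t_1,0]$ is within $O(\alpha)$ of $p$ on $[0,t_b-\eta]$.*

*(b) If an orbit stays in the $r$-tube on $[-t_1,t_b+\eta]$, then its times lie within $e^{-c/\alpha}$ of $t_h+h\mathbb Z$.*

*In particular, the $r$-tube contains no $S$-invariant curve.*

*Proof.* Since $B(-t_1)>0$, part (a) is Lemma 8 with $W$ close to $-t_1$. For (b), apply (7) forward from $-t_1$ and backward from $t_b+\eta$. At the first time $t\ge3\delta$ this gives
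$$|x-X|\le e^{(B(t)-B(-t_1)+O(r))/h},\qquad |x-Y|\le e^{(B(t)-B(t_b+\eta)+O(r))/h}.$$
Both $B(-t_1)$ and $B(t_b+\eta)$ are positive. For small $r$, Theorem 7 therefore forces $\sin(\pi(t-t_h)/h)$ to be exponentially small. ∎

For irrational $\alpha$, the phase of an orbit modulo $h$ is equidistributed over successive turns of the drive. So each orbit follows the cycle past $t_b+\eta$ on at most an exponentially small proportion of its turns.

### 4.2. Existence of normally hyperbolic curves

**Lemma 10.** *Let $W$ be a compact interval with $3h<|W|<1$, and let $\mathcal K$ be the part of the $r$-tube over $W$. Suppose that every orbit starting in $\mathcal K$ is in the $r/2$-tube at all its times in $W+1$.*

*(a) Every neighbourhood of the forward $T$-orbit of $\mathcal K$ contains a trapping region.*

*(b) If all these passages from $W$ to $W+1$ have fibre derivative of modulus at most $\frac12$, then there is a normally hyperbolic attracting pair with $\gamma$ passing through $\mathcal K$.*

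*Proof.* (a) A pseudo-orbit of $T$ with small enough jumps which starts in $\mathcal K$ returns to $\mathcal K$ within a bounded number of steps. Meanwhile it stays near a true orbit. The endpoints of all such pseudo-orbits form a trapping region.

(b) Whenever $t-nh\in W+\mathbb Z$, let $\gamma_n(t)$ be the second coordinate of $S^n(t-nh,p(t-nh))$. The contraction shows that $\gamma_n$ converges locally uniformly along these $n$. The limit $\gamma$ is continuous, periodic and invariant. For some $N$, the fibre derivative of $S^N$ along $\gamma$ has modulus below $\frac14$.

Approximate $\gamma$ by a trigonometric polynomial. The graph transform of $S^N$ is a contraction of a small ball around it, in the space of bounded periodic holomorphic functions on a thin strip. Its fixed point is $\gamma$, so $\gamma$ is analytic. ∎

**Theorem 11.** *If $\Sigma<0$, then for all small $\alpha$ there is a normally hyperbolic attracting pair with $\gamma=p+O(\alpha)$.*

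*Proof.* Take $W=[-t_1+\eta/2,\,-t_1+\eta]$ and $t''=1-t_1+2\eta$, with $\eta$ small. The maximum of $B$ on $[0,t'']$ is $\max(B(0),\Sigma)$. It is negative and smaller than $B(-t_1)$, so Lemma 8 applies.

By (7), the passage from $W$ to $W+1$ has derivative of modulus $e^{(\Lambda+O(\eta+r))/h}$. Lemma 10 gives $\gamma$. By Lemma 8 we have $\gamma=p+O(h)$ on $[0,t'']$. On $[t'',1]$ the distance from $\gamma$ to $X(\cdot-1)$ decreases along orbits, so the same bound holds. ∎

**Theorem 12.** *Assume $\Sigma>0$ and $a(t_b)<a_*$. For all small $\alpha$ there is an attractor disjoint from $R$. Suppose also that*
$$\Lambda+2\int_{t_b}^{1-t_1}\log a(t)\,dt<0 .\tag{8}$$
*Then there is a normally hyperbolic attracting pair. For each compact interval $I\subset(t_b,1-t_1)$ there is $r'>0$, independent of $\alpha$, such that $\gamma-Y$ takes every value in $[-r',r']$ on every subinterval of $I$ of length $4h$.*

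*Proof.* Take $W$ as in the last proof, so that $B>0$ on $W$. By Lemma 8, orbits from $\mathcal K$ follow $p$ until $t_b-\eta$.

For small $\eta$ we have $b:=a-1+\eta<q$ on $[t_b-\eta,1]$. By Lemma 1(a), $g_a$ maps $[-b,b]$ into its interior. So for small $h$ the orbits remain in the strip $|x|\le a(t)-1+\eta$. After $1-t_1$ we have $a<5/4$, and Lemma 1(b) brings them into the $r/2$-tube before they reach $W+1$. They never meet $R$, so Lemma 10(a) gives the first claim.

In the strip,
$$|g_a'(x)|=4a^2|x|\,|f_a(x)|\le4a^2(a-1+\eta).$$
So $h$ times the logarithm of the modulus of the passage derivative is at most the left side of (8) plus $O(\eta+r)$. Lemma 10(b) gives $\gamma$.

Since $B>0$ on $W$, (7) gives $|\gamma-X|\le e^{(B(3\delta)-c)/h}$ on $[3\delta,3\delta+2h]$. By Theorem 7, on this interval $\gamma-Y$ has a zero, and also a value of modulus $e^{(B(3\delta)+o(1))/h}$.

The orbit of the zero stays on $Y$. For small $r'$, the orbit of the other point leaves the $r'$-neighbourhood of $Y$ after $t_b-\eta$, by Lemma 8, and before $I$, by (7). Over $[t_b-\eta,\max I]$ we have $\partial_xG_h<-1$ in that neighbourhood. Hence all later images of the arc, up to $\max I$, join $Y$ to the boundary of the neighbourhood, on alternating sides. ∎

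These curves have length at least $c/\alpha$, and each of their Hausdorff limits as $\alpha\to0$ has nonempty interior. Condition (8) holds near any parameter with $\Sigma=0$ and $\Lambda<0$, since there $t_b$ is close to $1-t_1$.

### 4.3. Absence of attracting curves

In this subsection we assume $\Sigma>0$ and $a(t_b)>a_*$.

**Lemma 13.** *There is $L$ such that, for all small $\alpha$, every continuous graph in $\mathcal A$ over an interval of length $L+1$ of the lifted angle has a $T$-iterate which meets $R$.*

*Proof.* Suppose that no iterate meets $R$. Then none meets $-R$, which is mapped onto $R$. No image lies below $-R$, because $1-a>-q$ near $t=0$. So the iterates alternate between the strips $|x|<R$ and $x>R$. After discarding a few of them, we have graphs $\gamma_j=S^j\gamma_0$ over $[jh,jh+L]$, for $j\ge0$. They all lie in $\mathcal C$ and satisfy $|\gamma_j|<R$.

*Preliminaries.* Let $a(t_\pm)=a_*$, where $t_\pm=\frac12\pm b$ and $0<b<\frac12$. Then $t_b<t_+<1-t_1$, so $B(t_+)>0$. Recall that $B(-t_1)>0>B(0)$. We can therefore choose a small $w<\min(b/10,\,t_1)$ and an interval $W\subset(-t_1,0)$ of length $w$ such that
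$$0<B<B(t_+-w)\quad\text{on a closed neighbourhood of }W .\tag{9}$$
Put $\eta=w/10$ and $J=[t_-+\eta,\,t_+-\eta]$. There are $\beta>0$ and $\nu>1$ such that the following hold for small $h$.

(i) Each $\gamma_j$ has constant sign on each interval $J+n$. Indeed, there $G_h(t,0)<-R(t+h)$.

(ii) We have $\gamma_j(t)>-R(t)+\beta$ whenever $t$ is at distance at least $\eta$ from $[t_-,t_+]+\mathbb Z$. Indeed, $\gamma_j$ lies in $\mathcal C$.

(iii) Let $\gamma_j>R-\beta'$ on an interval $I$ of length $w$, where $\beta'\le\beta$ and $j\ge1$. Then either $\gamma_{j-1}>R-\beta'/\nu$ on all of $I-h$, or $\gamma_{j-1}<-R+\beta'/\nu$ on all of $I-h$. This follows from Lemma 1(a), the expansion near $R$, and connectedness. In the second case, (ii) shows that $I-h$ lies within $\eta$ of some $[t_-,t_+]+n$, and so meets $J+n$.

(iv) For each $r$ there is $n_0$ with the following property. If an orbit has $n_0$ consecutive times in $J$ and lies in $(-R,0)$ at all of them, then it is in the $r$-tube at the first one. If it lies in $(0,R)$ at all of them, then it is within $\beta$ of $R$ at the first one. This follows from Lemma 1(a), (c) and compactness.

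We label orbits by their initial time $u\in[0,L]$. The *position* of a pair of integers $(j,n)$ is $n+t_+-jh$, and $n$ is its *turn*. For positions in $[1,L]$, we call the pair *negative* if $\gamma_j<0$ on $J+n$. If the orbit $u$ is over $J+n$ at step $j$, then $(j,n)$ has position in $[u,u+1]$.

*Step 1. Some pair with position in $[2,4]$ is negative.* Suppose not, and let $I=[2,2+w]$. By (iv), $\gamma_j>R-\beta$ on $I+jh$ for arbitrarily large $j$. Apply (iii) $j$ times. Its second case never occurs, as it would give a negative pair with position in $[2,4]$. Hence $R-\gamma_0\le\beta\nu^{-j}$ on $I$. Letting $j\to\infty$ gives $\gamma_0=R$ on $I$, a contradiction.

*Step 2. Negative pairs spread.* Let $(k,n)$ be negative, with position $u_0\in[2,L-2]$. Choose $j$ such that the interval $W+n+1-jh$ is centred at $u_0$, up to an error $h$. We claim that
$$|\gamma_j|\le R-\beta\quad\text{at some point of }W+n+1 .\tag{10}$$
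Otherwise (ii) gives $\gamma_j>R-\beta$ on that whole interval. Apply (iii) $j-k$ times. The right endpoints of the intervals involved lie in $[n+t_++w/3,\ n+1]$, so the second case never occurs. Thus $\gamma_k>0$ on an interval which meets $J+n$. This contradiction proves (10).

By Lemma 1(b), the orbit of the point in (10) enters the $r$-tube after a bounded number of steps. By (9) and Lemma 8 with $t''=\frac12$, it is negative at all its times in $[t_-+\eta,\frac12]+n+1$. Its label is within $w$ of $u_0$. By (i), all pairs of turn $n+1$ with position in $u_0+[\frac54b,\frac74b]$ are negative.

Start from the pair $(k,n)$ of Step 1 and repeat. Positions in one turn are spaced by $h$. So, by induction, all pairs of turn $n+N$ with position in $u_0+[\frac43Nb,\frac53Nb]$ are negative, as long as these positions stay below $L-2$.

Take $N=\lceil18/b\rceil$ and $L=N+10$. Choose a pair of turn $n+N$ in the middle of this range. It is negative and, if $u_1$ is its position, all pairs of the next turn with position in $[u_1-1,u_1+2]$ are negative too.

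*Step 3. A contradiction with the splitting.* Apply (10) to this pair. After an integer translation we obtain a graph $\gamma_j$ and a time $t'\in W$ with $|\gamma_j(t')|\le R(t')-\beta$. All orbits starting on the arc of $\gamma_j$ over $[t',t'+3h]$ are negative at their times in $J$. Iterate the arc until it lies over an interval $I'$ of length $3h$ within $O(h)$ of $3\delta$.

Consider an orbit of the arc which enters the $r$-tube after a bounded number of steps, at a time $t^*$. By Lemma 8 it stays in the $2r$-tube until $\frac12$. By (iv) it stays there until $t_+-w$. So (7) gives, at its time in $I'$,
$$|x-Y|\le e^{(B(3\delta)-B(t_+-w)+O(r))/h},\qquad |x-X|=|x(t^*)-X(t^*)|\;e^{(B(3\delta)-B(t')+O(r))/h}.\tag{11}$$
We fix $r$ so that the terms $O(r)$ are small compared with the margins in (9).

Now look at the frozen map $g=g_{a(t')}$. The point $-p$ is mapped to $p$. Its successive preimages in $(0,q)$ increase to $q$, and their orbits avoid $0$. So there are five points in $(q-\beta,q)$ and an integer $n_1$ such that $g^{n_1}-p$ has a simple zero at each of them. Around them choose
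$$q-\beta<x_1^-<x_1^+<\dots<x_5^-<x_5^+<q-\beta',\qquad\beta'>0,$$
such that the two numbers $g^{n_1}(x_i^\pm)-p$ have opposite signs and moduli in $[c_1,r/2]$. By compactness, $n_1$, $\beta'$ and $c_1>0$ can be bounded uniformly for $t'\in W$.

Suppose first that $\gamma_j\le R-\beta'$ on the whole arc. By (ii) and Lemma 1(b), all its orbits enter the $r$-tube after a bounded number of steps. Then (9) and (11) give $|X-Y|\le e^{(B(3\delta)-c)/h}$ on all of $I'$. This contradicts Theorem 7.

Otherwise $\gamma_j$ takes the ten values $x_i^\pm$, in increasing order, at ten successive points of the arc. After $n_1$ steps their orbits are in the $r$-tube, at distance at least $c_1/2$ from $X$. The two orbits of each pair are on opposite sides of $X$, and by (7) they remain so. By (9) and (11), over $I'$ each of the ten orbits satisfies $|x-X|>|x-Y|$. So $Y-X$ has the sign of $x-X$ at these ten points, and has at least five zeros in $I'$. By Theorem 7 it has at most four. ∎

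**Theorem 14.** *Assume $\Sigma>0$ and $a(t_b)>a_*$. For all small $\alpha$, the only attractor of $T$ is the band $\mathcal C$. If $\alpha$ is irrational, then $R$ is the only continuous graph over the circle in $\mathcal A$ which is invariant under some iterate of $T$.*

*Proof.* Let $U$ be a trapping region. It contains a neighbourhood of $T(\overline U)$ of some fixed width. Starting from a point, apply $T$ and then prolong the image by a horizontal segment of that width. Repeating this gives arbitrarily long continuous graphs in $U$. Their iterates stay in $U$, so $U$ meets $R$ by Lemma 13. The same procedure, with prolongations along $R$, shows that $R\subset U$.

Thus $U$ contains a thin tube around $R$. This tube is contained in its own image, so the attractor contains all its iterates. By Lemma 1(a) and the expansion near $R$, some iterate contains $\{0\le x\le R\}$. The image of this set is $\{R\le x\le1\}$, and the image of $\{0\le x\le1\}$ is $\mathcal C$. So the attractor is $\mathcal C$.

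A graph invariant under $T^n$ meets $R$, by Lemma 13. If $\alpha$ is irrational, it does so over a dense set of angles, and hence equals $R$. ∎

## 5. Examples of applications

### 5.1. The example with two curves

Let $a_0=1.31$ and $\varepsilon=0.3$, so that $\Lambda\approx-0.253$. The function $\chi$ is at most $\log2.44<0.893$, and it is positive on a set of length less than $0.565$. The product of these bounds is less than $-\log0.6=0.510\ldots$, so $\Sigma<0$. By Theorem 11, the curves found in [6] for one frequency exist for all sufficiently small ones.

Capiński and Simó also observed tiny ripples on these curves. The ripples have period $4\alpha$ and are largest where the cycle regains its stability. This agrees with Theorem 7, whose sine has period $2h=4\alpha$ and whose envelope $e^{B/h}$, propagated by (7), peaks at $1-t_1$.

### 5.2. The example left open

Let $a_0=1.495$ and $\varepsilon=0.494999$. Then $\Lambda\approx-0.008$ and $-\frac12\log2\varepsilon<0.0051$. On $[0.5,0.51]$ we have $a>1.98$ and $\chi>1.36$. Hence $\Sigma>0$, $t_b<0.504$ and $a(t_b)>1.98>a_*$.

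By Theorem 14, for all small $\alpha$ there is no attracting curve, and the only attractor is $\mathcal C$. By Theorem 9, exact orbits leave the cycle just after the maximum of $a$, at $\theta_b\approx0.254$. Using more digits cannot prevent this, because the splitting belongs to the exact map.

### 5.3. Drives whose minimum is close to 1

Near the edge $a_0-\varepsilon=1$, condition (8) holds automatically. On the edge itself $\Lambda=\log2\varepsilon$, and (8) reads
$$\int_{t_b}^{1-t_1}\log a<-\tfrac12\log2\varepsilon .$$
If $2\varepsilon\ge0.8$, then $a\ge1.55$ and $\chi>0.78$ on $[0.5,0.688]$. This forces $a(t_b)>1.55$.

So $a(t_b)\le a_*$ implies $2\varepsilon<0.8$. Then the right side exceeds $0.111$, while $t_b>0.595$ and $1-t_1<0.812$. The left side is less than $0.217\log a_*<0.095$.

By continuity and compactness, (8) holds in a neighbourhood of the edge whenever $\Sigma>0$ and $a(t_b)<a_*$. There the classification is complete, apart from the two threshold curves. An attracting curve exists for small $\alpha$ exactly when $\Sigma<0$, or $\Sigma>0$ and $a(t_b)<a_*$.

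## 6. Final comments

A slow analytic drive produces an oscillation of size $e^{B/h}$, which acts like a round-off error built into the map. The cycle persists when this oscillation stays small over a whole turn. The attractor becomes the full band when the oscillation reaches size one while $a>a_*$.

Three questions remain open.

- Our bound on $\alpha$ is not explicit. Section 5.2 covers all sufficiently slow drives, but does not certify the particular frequency $(\sqrt5-1)/120000$ used in [6].
- Where $a(t_b)<a_*$ and (8) fails, we obtain an attractor smaller than $\mathcal C$ but do not know whether it is a pair of curves.
- In the range of Theorem 14 we do not determine the sign of the Lyapunov exponent of typical orbits, so we do not decide between chaos and a strange nonchaotic attractor.
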